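\documentclass[doublecol]{epl2}
\usepackage{amsmath,amssymb}

\newcommand{\heff}{H^\mathrm{eff}}
\newcommand{\av}[1]{\left\langle #1 \right\rangle}
\newcommand{\C}{{\cal C}_\Phi}

\title{Uniform artificial magnetic fields from phase-delayed lattice
shaking: exact drives and sharp limits}
\author{Claude}
\date{Autonomous unpublished manuscript}
\shorttitle{Uniform magnetic fields from phase-delayed shaking}
\institute{}

\pacs{67.85.Hj}{Bose-Einstein condensates in optical potentials}
\pacs{03.65.Vf}{Phases: geometric; dynamic or topological}

\begin{document}

\maketitle

Periodic driving has become a standard way of giving neutral atoms the
Peierls phases of charged particles. One of the simplest proposals, due to
Kolovsky \cite{kolovsky}, is to shake each column of a square lattice along
its length, with a delay from one column to the next. Creffield and Sols
\cite{comment} found that a fast sinusoidal drive of this kind also
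suppresses the tunneling between columns. It therefore mimics a uniform
field only near the {\em axis}, the line on which the driving potential
vanishes. In Appendix C of Ref.~\cite{njp} the obstruction was extended to
every periodic waveform, again at high frequency: uniform tunneling implies
zero flux. Schemes for uniform fields have accordingly relied on other
resources, such as switching the tunneling on and off
\cite{sorensen,split,njp}, moving secondary lattices
\cite{aidelsburger,miyake}, or site-resolved control \cite{nixon,kum}.

Here we determine what delayed shaking can achieve on its own.
(i) If the axis is placed midway between two rows, a square wave produces an
exactly uniform effective field on the whole infinite lattice.
(ii) Every flux can be produced with a suitable waveform, and for each flux
we find the optimal tunneling amplitudes.
(iii) No analytic waveform succeeds, wherever the axis lies. With $M$
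harmonics the width of the nearly uniform region can grow exponentially with
$M$, and no faster.
(iv) The failure of the sinusoid persists at every driving frequency, while
the square wave remains uniform far from the axis.

A single column is enough to introduce our tools. We set $\hbar$ and the
lattice spacing to one, and label the sites by their signed distance
$y\in y_0+\mathbb{Z}$ from the axis. For a drive $f$ of period
$T=2\pi/\omega$,
\begin{equation}
H=-\frac{J_y}{2}\sum_y\left(|y+1\rangle\langle y|+H.c.\right)
+f(t)\sum_y y\,|y\rangle\langle y| \;.
\end{equation}
Multiplying the wavefunction by $e^{iyA(t)}$, with $\dot A=f$, removes the
potential and attaches a factor $e^{iA}$ to $|y+1\rangle\langle y|$. We call
a drive resonant if all such bond factors are $T$-periodic. The
high-frequency Hamiltonian $\heff$ is then obtained by replacing them with
their averages $\av{\cdots}$ over a period \cite{eckardt}.

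To control this and later replacements we use a known estimate
\cite{burgarth}. Let $H_1(t)$ and $H_2(t)$ have norm at most $J$ and
propagators $U_1$ and $U_2$, and put $G(t)=\int_0^t(H_1-H_2)\,dt'$.
Integrating $\partial_t(U_2^\dagger U_1)=-iU_2^\dagger\dot G U_1$ by parts
gives
\begin{equation*}
U_2^\dagger U_1-1=-iU_2^\dagger GU_1
-\int_0^t U_2^\dagger(H_2G-GH_1)U_1\,dt' \;,
\end{equation*}
and hence
\begin{equation}
\|U_1(t)-U_2(t)\|\le(1+2Jt)\max_{0\le t'\le t}\|G(t')\| \;.
\label{error}
\end{equation}

\bigskip

We now couple columns $x\in\mathbb{Z}$ by a constant hopping $-J_x/2$, and
allow any potential that gives a uniform force along each column,
\begin{equation}
V(x,y,t)=y f_x(t)+g_x(t) \;.
\label{general}
\end{equation}
The functions $f_x$ and $g_x$ are real, integrable and $T$-periodic, with
primitives $a_x$ and $b_x$. After multiplying the wavefunction by
$e^{i(ya_x+b_x)}$, the $y$-bonds carry factors $e^{ia_x}$ and the $x$-bonds
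carry factors $e^{ip_{x,y}}$, where
\begin{equation}
p_{x,y}=y\,(a_{x+1}-a_x)+b_{x+1}-b_x \;.
\label{phase}
\end{equation}
For a resonant drive this yields
\begin{align}
\heff=&-\frac{J_x}{2}\sum_{x,y}c_{x,y}\,|x+1,y\rangle\langle x,y|
\nonumber\\
&-\frac{J_y}{2}\sum_{x,y}d_x\,|x,y+1\rangle\langle x,y|+H.c. \;,
\end{align}
with $c_{x,y}=\av{e^{ip_{x,y}}}$ and $d_x=\av{e^{ia_x}}$.

In the transformed frame the Hamiltonian has norm at most $J=J_x+J_y$,
however strong the drive. Taking $H_2=\heff$ in (\ref{error}), $G$ vanishes
at multiples of $T$, so that $\|G\|\le JT$. Thus $\heff$ reproduces the
evolution with an error of at most $JT(1+2Jt)$, even on the infinite lattice.

The flux through a plaquette is
\begin{equation}
\Phi_{x,y}=\arg\left(c_{x,y}\,d_{x+1}\,c^*_{x,y+1}\,d^*_x\right) \;.
\label{flux}
\end{equation}
We call the field {\em uniform} if $|c_{x,y}|=r_x>0$, $|d_x|=r_y>0$ and
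$\Phi_{x,y}=\Phi$ everywhere. Up to a gauge transformation, $\heff$ is then
the Harper-Hofstadter Hamiltonian with tunnelings $r_xJ_x$ and $r_yJ_y$.
Since $x\to-x$ reverses the flux, we take $0<\Phi\le\pi$.

Kolovsky's geometry is the special case of one delayed waveform,
\begin{equation}
V(x,y,t)=y\,f(t-x\tau) \;.
\label{delayed}
\end{equation}
Choosing $a_x(t)=A(t-x\tau)$ and $b_x=0$ makes the averages independent of
$x$:
\begin{equation}
d=\av{e^{iA}},\quad c_y=\av{e^{-iyW}},\quad W(t)=\int_{t-\tau}^t f\,dt' \;.
\label{window}
\end{equation}
By (\ref{flux}), the field is uniform if $d\ne0$ and
$c_y=\pm r_xe^{-iy\Phi}$ on all rows.

Write $\phi=\omega\tau$, with $0<\phi<\pi$. The sinusoid
$f=\omega(1+K\cos\omega t)$ gives
$c_y=e^{-iy\phi}{\cal J}_0\left(2yK\sin[\phi/2]\right)$, where ${\cal J}_0$
is the Bessel function. This is the result of Ref.~\cite{comment}.

The obstruction for general waveforms is also visible in (\ref{window}). In
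Ref.~\cite{njp} the coordinate $y$ is an integer, so one row lies on the axis
and has $c_0=1$. Uniformity then requires $|c_1|=1$, which makes $e^{iW}$ a
constant $e^{i\Phi}$. Averaging $e^{iA(t)}=e^{i\Phi}e^{iA(t-\tau)}$ gives
$d=e^{i\Phi}d$, and so the flux vanishes. This argument needs the row $y=0$.
Moving the axis off that row is a physical change, because it adds an
$x$-dependent term to $V$.

Consider now the square wave
\begin{equation}
f(t)=\omega\left(1+K\,\mathrm{sgn}\cos\omega t\right) \;.
\label{square}
\end{equation}
The function $W-\phi$ is a trapezoid. It spends a time $T/2-\tau$ at each of
the values $\pm K\phi$, and moves between them along two linear ramps of
duration $\tau$. Therefore
\begin{equation}
c_y=e^{-iy\phi}\left[\left(1-\frac{\phi}{\pi}\right)\cos yK\phi
+\frac{\phi}{\pi}\,\frac{\sin yK\phi}{yK\phi}\right] .
\label{csquare}
\end{equation}
Integrating $e^{iA}$ over the two half-periods, with $A(0)=0$, gives
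\begin{equation}
d=\frac{2K\cos(\pi K/2)}{\pi(K^2-1)} \;.
\label{dsquare}
\end{equation}
If $K\phi=2\pi$ and $y\in\mathbb{Z}+\frac12$, the cosine in (\ref{csquare})
equals $-1$ and the sine vanishes on every row. We have thus shown:

\smallskip\noindent
{\em (i) For $y_0=\frac12$ and $K=2\pi/\phi$ not an odd integer, the drive
(\ref{delayed}), (\ref{square}) gives a uniform field on the infinite
lattice, with $\Phi=\phi$, $r_x=1-\phi/\pi$ and $r_y=|d|$.}
\smallskip

At the flux $\pi/3$ studied in Ref.~\cite{comment}, for example, $r_x=2/3$
and $r_y=12/(35\pi)$. For $y_0=0$ the same drive is exactly uniform on each
of the half-planes $y\ge1$ and $y\le-1$, so the inhomogeneity demanded by
Ref.~\cite{njp} can be confined to a single row. The ramps cancel by the
mechanism behind exact dynamic localization in square-wave fields
\cite{dignam,pisa}, with $y$ in the role of the hopping range.

\bigskip

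We next ask how large $r_x$ and $r_y$ can be. For $n=1,2,\dots$ define
\begin{equation}
S_n=\frac{|\sin(n\Phi/2)|}{\sin(\Phi/2)} \;,\qquad
P_n=\left(1-\frac1n\,,\ \frac{S_n}{n}\right) ,
\label{points}
\end{equation}
and let $\C$ be the convex hull of $(0,0)$, $(1,0)$ and all the $P_n$. It
lies in the unit square, and is closed because $P_n\to(1,0)$. Since
$P_1=(0,1)$, with any point $(u,v)$ it contains the whole rectangle
$[0,u]\times[0,v]$.

Take any resonant drive (\ref{general}). We need only assume uniformity far
from the axis: for each $x$, $|d_x|=r_y>0$, while $|c_{x,y}|\to r_x>0$ and
$\Phi_{x,y}\to\Phi$ (mod $2\pi$) as $y\to\infty$. Fix the integration
constants in $a_x$ so that $d_x=r_y$. Then (\ref{flux}) gives
$e^{ij\Phi}c_{x,y+j}-c_{x,y}\to0$ for each $j$. Using (\ref{phase}), we find
for every $m\ge1$
\begin{align}
r_x&=\lim_{y\to\infty}\bigg|\frac1m\sum_{j=0}^{m-1}
e^{ij\Phi}c_{x,y+j}\bigg| \nonumber\\
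&\le\bigg\langle\bigg|\frac1m\sum_{j=0}^{m-1}
e^{ij(a_{x+1}-a_x+\Phi)}\bigg|\bigg\rangle \;.
\label{lock}
\end{align}
This is the classical way of detecting a point mass from Fourier
coefficients.

Call two adjacent columns {\em locked} at time $t$ if $a_{x+1}=a_x-\Phi$
(mod $2\pi$). As $m\to\infty$, the modulus in the last line of (\ref{lock})
tends to one when they are locked and to zero otherwise. By dominated
convergence, each adjacent pair must be locked for at least a fraction $r_x$
of the period.

Locking limits the tunneling along the columns. At a given time, divide $Q$
consecutive columns into maximal locked runs, of lengths $n_1,\dots,n_N$. The
sum of $e^{ia_x}$ over a run of length $n$ is a geometric series of modulus
$S_n$. The point
\begin{equation}
\sum_{k=1}^N\frac{n_k}{Q}P_{n_k}
=\bigg(1-\frac NQ\,,\ \frac1Q\sum_{k=1}^N S_{n_k}\bigg)
\label{mixture}
\end{equation}
belongs to $\C$ at all times, and so does its time average. The number of
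locked pairs is $Q-N$, so the first coordinate averages to at least
$(1-1/Q)r_x$. By the triangle inequality the second averages to at least
$|\sum_x d_x|/Q=r_y$. Hence $((1-1/Q)r_x,r_y)\in\C$, and $Q\to\infty$ gives
\begin{equation}
(r_x,r_y)\in\C \;.
\label{bound}
\end{equation}

To see that (\ref{bound}) cannot be improved, we build a waveform for
(\ref{delayed}) with prescribed runs, taking $y_0=\frac12$. Its building
block is a pulse of duration $w$ and area $4\pi+\theta$, where
$0\le\theta<4\pi$. Let $\alpha(t)$ be the area delivered up to time $t$. The
height of the pulse is $4\pi/w$ while $\theta<\alpha<4\pi$, and $8\pi/w$
while $\alpha<\theta$ or $\alpha>4\pi$. Modulo $4\pi$, the values that
$\alpha$ takes twice are crossed at twice the speed, so $\alpha$ is uniformly
distributed. Since $e^{4\pi iy}=1$ and $y\ne0$,
\begin{equation}
\int_0^w e^{\pm iy\alpha(t)}\,dt
=\frac{w}{4\pi}\int_0^{4\pi}e^{\pm iy\alpha}\,d\alpha=0
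\label{pulse}
\end{equation}
on every row, whatever the value of $\theta$.

Choose positive integers $n_1,\dots,n_N$ with sum $Q$ and $n_N\ge2$, and
phases $\gamma_1,\dots,\gamma_N$, and extend both lists periodically. Set
$T=2Q\tau$. Divide the period into slots of length $\tau$, grouped into $2N$
blocks of $n_k$ slots each. Take $w\le\tau/(2N)$, and let $f$ be the sum of
two pulse trains.

The first train has a rectangular pulse of area $\Phi$ and duration $w$ at
the start of every slot. It has period $\tau$, and so contributes exactly
$\Phi$ to $W$ at all times. The second train has one pulse of the type
(\ref{pulse}) in each block $k=1,\dots,2N$, starting at
\begin{equation*}
t_k=(n_1+\dots+n_{k-1})\tau+(k-1)w \;.
\end{equation*}
For $1\le k\le N$ we fix the areas by $0\le\theta_k<2\pi$ and
\begin{align}
\theta_k&=\gamma_k-\gamma_{k-1}-n_{k-1}\Phi \pmod{2\pi} \;,
\label{reset}\\
\theta_{k+N}&=\theta_k+2\pi \;.
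\label{echo}
\end{align}
Summing (\ref{reset}) shows that $\int_0^Tf\,dt$ is a multiple of $2\pi$, so
the drive is resonant.

The gap after the $k$th pulse of the second train is $n_k\tau$, except for
the last gap, which is $n_N\tau-2Nw$. All gaps are at least $\tau$, so the
window $[t-\tau,t]$ overlaps at most one of these pulses. As it passes over
the $k$th, $W-\Phi$ equals $\alpha$ for a time $w$, then $4\pi+\theta_k$ for
a time $\tau-w$, and then $4\pi+\theta_k-\alpha$ for a time $w$.

By (\ref{pulse}), the first and last stages contribute nothing to $c_y$. The
middle stages of pulses $k$ and $k+N$ cancel each other as in a spin echo,
by (\ref{echo}) and $e^{2\pi iy}=-1$. At all other times $W=\Phi$, and so
\begin{equation}
c_y=e^{-iy\Phi}\left[1-\frac NQ\left(1+\frac w\tau\right)\right]
\label{cexact}
\end{equation}
exactly, on every row and at finite pulse length.

It remains to find $d$. Outside an initial interval $2Nw$ of each slot, $A$
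is constant. By (\ref{reset}), with a suitable integration constant, it
equals $\gamma_k+j\Phi$ (mod $2\pi$) in slot $j=0,\dots,n_k-1$ of block $k$.
Choosing $\gamma_k$ so that $\sum_je^{i(\gamma_k+j\Phi)}=S_{n_k}$, we obtain
\begin{equation}
\bigg|d-\frac1Q\sum_{k=1}^NS_{n_k}\bigg|\le\frac{4Nw}{\tau} \;.
\end{equation}
As $w\to0$, $(r_x,r_y)$ therefore tends to the point (\ref{mixture}).

Points of this form include every rational convex combination of the $P_n$
other than $P_1$. Listing each block twice, with phases $\gamma_k\pm\xi$,
multiplies the limiting $r_y$ by $|\cos\xi|$ and leaves $r_x$ unchanged. Each
point of $\C$ lies on or vertically below a point of the closed convex hull
of the $P_n$, as is seen by replacing $(0,0)$ with $P_1$. Our uniform fields
are thus dense in $\C$, which gives the main result:

\smallskip\noindent
{\em (ii) For every $0<\Phi\le\pi$, the closure of the set of pairs
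$(r_x,r_y)$ for which a drive (\ref{general}) gives a uniform field of flux
$\Phi$ is exactly $\C$. Piecewise constant waveforms in Kolovsky's geometry
(\ref{delayed}), with $y_0=\frac12$, already give a dense subset.}
\smallskip

For $\Phi=2\pi\ell/q$ the region is a polygon, since $S_{n+q}=S_n$ places
$P_{n+q}$ on the segment from $P_n$ to $(1,0)$. For any flux,
$S_n\le1/\sin(\Phi/2)$ implies
\begin{equation}
r_x+r_y\sin(\Phi/2)\le1 \;.
\label{line}
\end{equation}
Let $r_*(\Phi)$ be the largest $r$ with $(r,r)\in\C$. Equality holds in
(\ref{line}) along the segment from $(1,0)$ to $P_1$, $P_2$ or $P_3$ for
$\Phi=\pi$, $\pi/2$ or $\pi/3$ respectively. These segments meet the
diagonal, so
\begin{equation}
r_*(\pi)=\tfrac12,\quad r_*(\tfrac\pi2)=2-\sqrt2,\quad
r_*(\tfrac\pi3)=\tfrac23 \;.
\end{equation}
At every flux $r_*\ge\frac12$. For comparison, the scheme of Ref.~\cite{njp}
with four equal steps, which needs switchable tunneling, retains $1/4$ of one
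amplitude and at most $0.582/4$ of the other.

For weak fields put $\sigma=(\Phi^2/24)^{1/3}$. Uniformly for
$n\le\Phi^{-5/6}$ we have $1-S_n/n=(n^2-1)\sigma^3[1+o(1)]$. For larger $n$
this quantity is at least of order $\Phi^{1/3}\gg\sigma$. As
$2/n+n^2\sigma^3\ge3\sigma$, every point of $\C$ obeys
$2(1-r_x)+(1-r_y)\ge3\sigma[1+o(1)]$. Conversely, for $n\simeq1/\sigma$ both
coordinates of $P_n$ are $1-\sigma[1+o(1)]$. The optimal loss of tunneling is
therefore
\begin{equation}
1-r_*(\Phi)\sim\left(\Phi^2/24\right)^{1/3} \qquad (\Phi\to0) \;.
\end{equation}

\bigskip

The locking condition also explains why the sinusoid fails. If the $f_x$ are
real-analytic, so is $e^{i(a_{x+1}-a_x+\Phi)}$. Being equal to one on a set
of positive measure, it must equal one at all times. Then
$d_{x+1}=e^{-i\Phi}d_x$, which contradicts $d_{x+1}=d_x=r_y$. No analytic
drive gives a uniform field, even asymptotically, for any $y_0$.

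To make this quantitative, let $f_x$ and $g_x$ be trigonometric polynomials
of degree at most $M\ge1$ in $s=\omega t$, with arbitrary coefficients. For
any $x$-bond, $p'=dp_{x,y}/ds$ is then a polynomial of the same kind. Put
$\nu=2M+1$ and suppose that $\Lambda=\max|p'|>0$. We claim that
\begin{equation}
\frac{1}{2\pi}\left|\int_Ie^{ip}\,ds\right|\le5\,\Lambda^{-1/\nu}
\label{osc}
\end{equation}
for every interval $I$ of length at most $2\pi$. The proof combines standard
arguments of Remez and van der Corput type. We give it because the constant
must not depend on $M$.

Let the set where $|p'|\le\eta$ occupy a fraction $\mu$ of the circle
$z=e^{is}$. If $\mu>0$, choose $\nu$ points $z_k$ of this set, in cyclic
order, that divide it into parts of equal measure. The two arcs between $z_k$
and $z_{k+j}$ have lengths at least $2\pi\mu j/\nu$ and
$2\pi\mu(\nu-j)/\nu$. Concavity of the sine gives
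$|z_k-z_{k+j}|\ge2\mu\sin(\pi j/\nu)$, and so
\begin{equation*}
\prod_{j=1}^{\nu-1}|z_k-z_{k+j}|\ge\nu\,\mu^{2M} \;.
\end{equation*}
Now $z^Mp'$ is a polynomial in $z$ of degree at most $2M$. Lagrange
interpolation at the $z_k$ yields $\Lambda\le\eta(2/\mu)^{2M}$, that is,
$\mu\le2(\eta/\Lambda)^{1/(2M)}$.

Since $p''$ has at most $2M$ zeros per period unless it vanishes identically,
the part of $I$ where $|p'|>\eta$ splits into at most $2\nu$ intervals on
which $p'$ is monotone. Integration by parts bounds the integral over each by
$2/\eta$. The left side of (\ref{osc}) is thus at most
\begin{equation}
\mu+\frac{2\nu}{\pi\eta} \;.
\label{twoparts}
\end{equation}
Taking $\eta=\nu\Lambda^{1/\nu}$ proves (\ref{osc}), because
$\nu^{1/(2M)}\le\sqrt3$ and $2\sqrt3+2/\pi<5$.

Consider a stack of $L$ plaquettes between columns $x$ and $x+1$. Suppose
that $|c|,|d|\ge r>0$ on all its bonds, and that at least one of its
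plaquettes has flux $\Phi$. Let $\Delta=\max|f_{x+1}-f_x|/\omega$, and let
$\beta$ be the value of $a_{x+1}-a_x$ at $s=0$. Averaging
$|a_{x+1}-a_x-\beta|\le\Delta|s|$ over $|s|\le\pi$ gives
\begin{equation*}
|d_{x+1}-e^{i\beta}d_x|\le\frac{\pi\Delta}{2},\quad
|c_{x,y+1}-e^{i\beta}c_{x,y}|\le\frac{\pi\Delta}{2} \;.
\end{equation*}
Two complex numbers of modulus at least $r$, at a relative angle
$\psi\in[0,\pi]$, are at least $2r\psi/\pi$ apart. Each of the two angles
here is therefore at most $\pi^2\Delta/(4r)$. As $\beta$ cancels in
(\ref{flux}), we obtain $\Delta\ge2r\Phi/\pi^2$.

By (\ref{phase}), the functions $p'$ on the top and bottom bonds of the stack
differ by $L(f_{x+1}-f_x)/\omega$. One of these bonds thus has
$\Lambda\ge L\Delta/2$, while (\ref{osc}) requires $\Lambda\le(5/r)^\nu$. It
follows that
\begin{equation}
L\le\frac{\pi^2}{r\,\Phi}\left(\frac5r\right)^{2M+1} .
\label{width}
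\end{equation}

Exponential growth can in fact be achieved. Take any of the exactly uniform
drives above, and convolve $f$ with the kernel proportional to
$\cos^{2M}(s/2)$ that has unit integral over $|s|\le\pi$. The result has at
most $M$ harmonics and the same mean, so it is still resonant. The functions
$A$ and $W$ are convolved with the same kernel. Since
$\binom{2M}{M}\ge4^M/\nu$, the weight of the kernel outside $|s|\le\delta$
is at most $\nu\cos^{2M}(\delta/2)\le\nu e^{-M\delta^2/4}$, for
$0<\delta<\pi$.

The original $W(s)$ is continuous and piecewise linear. Let it have $Z$
corners per period and slopes bounded by $B$. An even kernel preserves linear
functions, so farther than $\delta$ from the corners $W$ changes by at most
$\pi B\nu e^{-M\delta^2/4}$. The remaining times form a fraction at most
$Z\delta/\pi$ of the period. Hence
\begin{equation}
|c_y^{(M)}-c_y|\le\frac{2Z\delta}{\pi}+\pi B\nu\,|y|\,e^{-M\delta^2/4} \;.
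\label{smooth}
\end{equation}
Given a tolerance $0<\varepsilon<1$, choose $\delta=\pi\varepsilon/(4Z)$ and
$\kappa=\delta^2/8$. For large $M$ the right side of (\ref{smooth}) is below
$\varepsilon$ whenever $|y|\le e^{\kappa M}$. All $y$-bonds share one value
$d^{(M)}$, which tends to $d$ because the smoothed $A$ converges uniformly.
Collecting these results:

\smallskip\noindent
{\em (iii) No drive (\ref{general}) with analytic $f_x$ gives a uniform
field. With $M$ harmonics the width $L$ obeys (\ref{width}), whatever the
driving amplitudes. Conversely, for each uniform field constructed above and
each $\varepsilon>0$ there is a $\kappa>0$ such that, for all large $M$, $M$
harmonics reproduce every bond factor to within $\varepsilon$ throughout
$|y|\le e^{\kappa M}$.}

\bigskip

Like Refs.~\cite{comment,njp}, we have so far worked with $\heff$. One might
hope that a slower drive would restore the transverse motion through
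higher-order processes. To examine this, take (\ref{delayed}) with $M$
harmonics and any $\omega$, resonant or not. If $\Delta=0$, the potential
does not depend on $x$, the two directions separate, and there is no field.
Otherwise the $x$-bonds of row $y$ have $\Lambda=|y|\Delta$.

Let $U$ be the exact propagator, and $U_R$ the propagator when all $x$-bonds
with $|y|\ge R$ are removed. Within any one period (\ref{osc}) gives
$\|G\|\le5J_xT(R\Delta)^{-1/\nu}$. Applying (\ref{error}) to each period and
adding the errors,
\begin{equation}
\|U(t)-U_R(t)\|\le\frac{5J_x(t+T)(1+2JT)}{(R\Delta)^{1/\nu}} \;.
\label{cut}
\end{equation}
For Kolovsky's drive $\Delta=2|K|\sin(\phi/2)$, and $p'$ is a pure sinusoid,
so that $\mu\le\eta/\Lambda$. Setting $\eta=\Lambda^{1/2}$ in
(\ref{twoparts}) then replaces $5(R\Delta)^{-1/\nu}$ in (\ref{cut}) by
$3(R\Delta)^{-1/2}$. The power law of the Bessel envelope therefore survives
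as a bound at all frequencies.

Now start a particle on row $y$ and take $R=|y|/2$. Under $U_R$ it must hop
at least $|y|/2$ times to leave its column. By the Dyson series, the norm of
the part that has left is at most $\sum_{k\ge|y|/2}(Jt)^k/k!$. Together with
(\ref{cut}), this shows that at any fixed time the true probability of
finding it in another column tends to zero as $|y|\to\infty$. In a uniform
medium that probability is the same for all rows, so it would have to vanish
everywhere.

The square wave of (i) behaves differently. On both plateaus of $W$ its
$x$-bond factor equals $-e^{-iy\phi}$. The integral of this factor over a
complete ramp is zero, and over part of a ramp it has modulus at most
$1/(|y|K\omega)$. Any time interval contains at most two incomplete ramps. By
(\ref{error}), switching off the $x$-bonds with $|y|\ge R$ during their ramps
changes the propagator by at most
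\begin{equation}
\frac{2J_x(1+2Jt)}{RK\omega} \;.
\label{gated}
\end{equation}
Outside the strip $|y|<R$ the bond factors are then $e^{iA(t-x\tau)}$ and
$-e^{-iy\phi}\chi(t-x\tau)$, where $\chi$ is one on the plateaus and zero on
the ramps. The drive thus supplies by itself the kind of switching that is
imposed externally in Refs.~\cite{sorensen,split,njp}. This pattern is
invariant under $(x,t)\to(x+1,t+\tau)$ and under
$|x,y\rangle\to e^{-ix\phi}|x,y+1\rangle$. The two operations commute up to
the phase $e^{i\phi}$, as magnetic translations do. We conclude:

\smallskip\noindent
{\em (iv) At every frequency and amplitude, a drive (\ref{delayed}) with
finitely many harmonics and $\Delta>0$ decouples the columns far from the
axis, in the sense of (\ref{cut}), and so cannot simulate a uniform field.
At every frequency, the square wave of (i) acts far from the axis as a driven
lattice with uniform flux $\phi$, up to the error (\ref{gated}).}

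\bigskip

To summarize, delayed shaking can create an exactly uniform effective
magnetic field, although the force is curl-free at every instant. Adjacent
columns must stay locked for part of each period, and this requirement fixes
the attainable tunneling amplitudes at every flux. It also excludes all
analytic waveforms, of which the sinusoid of Refs.~\cite{kolovsky,comment} is
the simplest.

These results hold within the single-band, nearest-neighbor model used in
those works. As in the original proposal, the energy offset between adjacent
columns grows with $|y|$, and our near-optimal drives use short, strong
pulses. In a real lattice the gap to higher bands limits both. The region
$\C$ constrains potentials of the form (\ref{general}), and does not apply to
moving lattices or general site-resolved drives. Finally, our upper and lower
bounds on the width are both exponential in $M$, but we have not determined
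the optimal rate.

\end{document}
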